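# Zeros of the entries of matrix orthogonal polynomials: a short proof without the one-cut assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves recently found the limiting zero distribution of the entries of the $2\times2$ matrix orthogonal polynomials for a class of varying weights $e^{-N\mathbf Q}\mathbf B$. His proof uses the Deift–Zhou steepest descent method and assumes that an associated equilibrium measure is one-cut regular. We give a short proof from the orthogonality relations and basic potential theory. It needs no assumption on the equilibrium measure, and it covers every admissible non-scalar $\mathbf Q$ in the class.

## 1. The result

### Setting

The setting is that of [1]. Fix $a>0$ and real polynomials $Q_0,Q_1,B_0,B_1$. Put
$$
\mathbf\Lambda(\zeta)=\begin{pmatrix}-a\zeta&1\\1&0\end{pmatrix},\qquad
\mathbf Q=Q_0\mathbf I+Q_1\mathbf\Lambda,\qquad
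\mathbf B=B_0\mathbf I+B_1\mathbf\Lambda ,
$$
and assume that $\mathbf B$ is positive definite on $\mathbb R$. For $x\ne0$ let
$$
z(x)=\frac1a\Big(x-\frac1x\Big),\qquad \iota x=-\frac1x,\qquad\text{so that } z(\iota x)=z(x).
$$
At $\zeta=z(x)$, the vector $(1,x)^T$ is an eigenvector of $\mathbf\Lambda$, $\mathbf Q$ and $\mathbf B$, with eigenvalues
$$
\frac1x,\qquad Q(x)=Q_0(z(x))+\frac{Q_1(z(x))}{x},\qquad B(x)=B_0(z(x))+\frac{B_1(z(x))}{x}.
$$
Thus $Q$ and $B$ are Laurent polynomials, and $B>0$ on $\mathbb R\setminus\{0\}$. The external field is
$$
V(x)=\tfrac12Q(x)+\log|x|,\qquad V(0)=+\infty .
$$
As in [1], we assume throughout that $V$ is *admissible*. This amounts to $Q(x)\to+\infty$ as real $x$ tends to $0$ or $\pm\infty$. Then $e^{-V}$ decays faster than any power at $0$ and at $\pm\infty$.

The *equilibrium measure* $\mu$ is the unique probability measure on $\mathbb R$ that minimizes
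$$
\iint\Big[\log\frac1{|x-y|}+\frac{V(x)+V(y)}2\Big]d\sigma(x)\,d\sigma(y). \tag{1}
$$
Define
$$
W(x)=\int\log\Big|\frac{1+sx}{x-s}\Big|\,d\mu(s),\qquad \Gamma=\{x\in\mathbb C: W(x)=0\}.
$$
Let $\nu$ be the measure on $\Gamma$ with density $\frac1{2\pi}|\nabla W|$ with respect to arc length. Lemma 3 shows that this makes sense when $Q_1\not\equiv0$.

Finally, let $\mathbf P_N=(P_{ij})$ be the monic matrix polynomial of degree $N$ with
$$
\int_{\mathbb R}\mathbf P_N(\zeta)\,e^{-N\mathbf Q(\zeta)}\mathbf B(\zeta)\,\zeta^m\,d\zeta=\mathbf 0,\qquad 0\le m<N .
$$

**Theorem.** *Suppose that $\mathbf Q$ is not scalar, that is, $Q_1\not\equiv0$. Then*
$$
\rho=z_*\nu+2\,z_*\big(\mu|_{\{W<0\}}\big)
$$
*is a probability measure. For each entry of $\mathbf P_N$, the normalized zero counting measure converges weakly to $\rho$ as $N\to\infty$.*

Here $z_*$ denotes push-forward, and weak convergence is tested against all bounded continuous functions.

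### Previous work

The best previous result, and the only earlier proof I know of, is the main theorem of Alves [1, Theorem 1.7]. It has the same conclusion, under the assumption that $\mu$ is *one-cut regular*. This means that the support is a single interval, the density is positive inside it and vanishes like a square root at its ends, and the Euler–Lagrange inequality is strict outside it.

Earlier, Groot and Kuijlaars [6] found the zero distribution of one entry for a weight from a tiling model, under a geometric condition checked numerically. Strong asymptotics for a scalar exponential factor were obtained by Deaño and Román [4] for one cut and by Lahiry [7] for several cuts. All these papers use Riemann–Hilbert analysis.

### What is new

**A simpler proof.** In the variable $x$, each entry is a combination of one scalar orthogonal polynomial and its reversal (§2). Only the limiting distribution of the real zeros of that polynomial matters, and we read it off from orthogonality (§3). The zeros of the combination are then described by the maximum of two potentials (§§4–5). The following parts of the proof in [1] are not needed:

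- the steepest descent analysis, with its Szegő functions, parametrices and error estimates;
- the separate treatment of the first row by a Christoffel–Darboux kernel;
- the description of the support and density of $\mu$;
- the proof that $W$ has no critical points;
- the uniform upper bounds and the compactness theorem for subharmonic functions.

**A stronger statement.** One-cut regularity is replaced by the condition $Q_1\not\equiv0$, which is weaker and cannot be dropped (§6).

The strong asymptotic formulas of [1, Theorems 1.4–1.6] are separate results. We neither use nor reprove them.

### Credit and tools

No result of [1] is assumed, but several ideas come from there. They are the reduction to scalar orthogonality (which follows [3, 6]), the comparison of the two points $x$ and $\iota x$, and the use of analyticity and absence of atoms in Lemma 3.

Lemma 2 is a case of a classical theorem of Gonchar–Rakhmanov [5] and Mhaskar–Saff (see [10]). We prove it in full. Deriving equilibrium conditions directly from orthogonality is the approach of Baratchart, Küstner and Totik [2]. That the zeros of a sum are governed by a maximum of potentials is a well-known principle; see [8, 11]. An $L^2$ bound like the one in §5 is used in [8].

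Besides Green's formula and Jensen's formula, we use two textbook facts. Let $\sigma$ be a compactly supported probability measure on $\mathbb R$, and let $u_\sigma(x)=\int\log|x-s|\,d\sigma(s)$, so that $\frac1{2\pi}\Delta u_\sigma=\sigma$.

**(A)** *Euler–Lagrange conditions* [10, Theorem I.3.3]. If $2u_\sigma-V$ equals a finite constant on $\operatorname{supp}\sigma$ and is at most that constant on $\mathbb R$, then $\sigma=\mu$.

**(B)** *Continuity principle* [9, Theorem 3.1.3]. If the restriction of $u_\sigma$ to $\operatorname{supp}\sigma$ is finite and continuous, then $u_\sigma$ is continuous on $\mathbb C$.

## 2. An exact formula for the second row

Throughout, $n=2N$. Let $q$ be the monic orthogonal polynomial of degree $n$ for the positive weight $Be^{-nV}$ on $\mathbb R$. Its zeros $x_1,\dots,x_n$ are real and simple. Write
$$
q(x)=\prod_{j=1}^n(x-x_j),\qquad q^*(x)=x^nq(\iota x)=\prod_{j=1}^n(1+x_jx).
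$$

**Lemma 1.** *For $x\neq0$,*
$$
\begin{aligned}
a^Nx^N(1+x^2)\,P_{21}(z(x))&=x\,q(x)-(-1)^Nx\,q^*(x),\\
a^Nx^N(1+x^2)\,P_{22}(z(x))&=x^2q(x)+(-1)^Nq^*(x).
\end{aligned}\tag{2}
$$

*Proof.* The map $z$ sends each of the half-lines $x>0$ and $x<0$ bijectively onto $\mathbb R$, with $z'(x)=(1+x^2)/(ax^2)$. The eigenvectors $(1,x)^T$ and $(1,\iota x)^T$ are orthogonal. Hence, for real $\zeta$,
$$
e^{-N\mathbf Q(\zeta)}\mathbf B(\zeta)=\sum_{x:\,z(x)=\zeta}\frac{B(x)e^{-NQ(x)}}{1+x^2}\,(1,x)^T(1,x).
$$
For a row $A=(A_1,A_2)$ of polynomials, put
$$
\widehat A(x)=a^Nx^{N-1}\big(A_1(z(x))+xA_2(z(x))\big).
$$
Substituting $\zeta=z(x)$ on each half-line gives, for any two such rows,
$$
\int_{\mathbb R}A\,e^{-N\mathbf Q}\mathbf B\,C^T\,d\zeta=a^{-n-1}\int_{\mathbb R}\widehat A\,\widehat C\,Be^{-nV}dx. \tag{3}
$$

The linear map $C\mapsto\widehat C$ sends rows of degree less than $N$ to polynomials of degree less than $n$. It is injective, because $\widehat C(x)$ and $\widehat C(\iota x)$ determine $C(z(x))$ for real $x\neq 0$. Both spaces have dimension $n$, so it is bijective.

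Now take $A=(P_{21},P_{22})$. This is $(0,\zeta^N)$ plus a row of degree less than $N$, so $\widehat A$ is $(x^2-1)^N$ plus a polynomial of degree less than $n$. By (3), $\widehat A$ is orthogonal to all polynomials of degree less than $n$. Thus $\widehat A=q$. Evaluating at $x$ and at $\iota x$ gives
$$
xq(x)=a^Nx^N(P_{21}+xP_{22}),\qquad (-1)^Nq^*(x)=a^Nx^N(P_{22}-xP_{21}),
$$
with the entries evaluated at $z(x)$. Solving these two equations gives (2). ∎

## 3. The zeros of $q$

Put $u=u_\mu$ and $S=\operatorname{supp}\mu$. Here and in §5 we use the normalized kernel
$$
k(x,s)=\log\frac{|x-s|}{1+|s|}\le\log(1+|x|).
$$

**Lemma 2.** *The measures $\sigma_n=\frac1n\sum_j\delta_{x_j}$ converge weakly to $\mu$. Moreover, $S$ is a compact subset of $\mathbb R\setminus\{0\}$, and there is $\ell\in\mathbb R$ with*
$$
2u=V-\ell\quad\text{on }S. \tag{4}
$$

*Proof.* We work on the compact space $X=[-\infty,\infty]$ and set $k(x,\pm\infty)=0$. For a probability measure $\tau$ on $X$ and $x\in\mathbb R$, put
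$$
F_\tau(x)=2\int k(x,s)\,d\tau(s)-V(x)\ \le\ 2\log(1+|x|)-V(x). \tag{5}
$$
Pass to any subsequence along which $\sigma_n$ converges weakly on $X$, say to $\sigma$. Fix $y\in\operatorname{supp}\sigma$. We will show that $y\in\mathbb R\setminus\{0\}$ and that $y$ maximizes $F_\sigma$.

*Step 1: remove two zeros.* Every neighbourhood of $y$ contains at least two zeros of $q$ when $n$ is large. So we can choose zeros $\alpha_n<\beta_n$ that both tend to $y$. Let $\tau_n$ be the normalized counting measure of the other $n-2$ zeros. Then $\tau_n\to\sigma$.

The polynomial $q$ is orthogonal to $q(x)/((x-\alpha_n)(x-\beta_n))$. After division by a positive constant, this says
$$
\int_{\mathbb R}p_n\,e^{(n-2)F_{\tau_n}}\,dx=0,\qquad
p_n(x)=\frac{(x-\alpha_n)(x-\beta_n)}{(1+|\alpha_n|)(1+|\beta_n|)}\,B(x)e^{-2V(x)}. \tag{6}
$$
The function $p_n$ is negative only on $(\alpha_n,\beta_n)$. Also $|p_n|\le(1+|x|)^2Be^{-2V}$, so $\int|p_n|\,dx\le C$ with $C$ independent of $n$.

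Let $L\subset\mathbb R\setminus\{0,y\}$ be a compact interval of positive length. There is $c>0$ such that $p_n\ge c$ on $L$ for large $n$. Let $y_n$ maximize $F_{\tau_n}$ on $[\alpha_n,\beta_n]$, and note that $y_n\to y$. The positive and negative parts of the integrand in (6) have equal integrals, so
$$
c\int_Le^{(n-2)F_{\tau_n}}dx\le C\,e^{(n-2)F_{\tau_n}(y_n)}.
$$
Write $\langle\cdot\rangle_L$ for the average over $L$. Jensen's inequality gives
$$
\langle F_{\tau_n}\rangle_L\le F_{\tau_n}(y_n)+O(1/n). \tag{7}
$$

*Step 2: let $n\to\infty$.* The function $s\mapsto\langle k(\cdot,s)\rangle_L$ is finite and continuous on $X$. Hence the left side of (7) tends to the finite number $\langle F_\sigma\rangle_L$. This rules out $y\in\{0,\pm\infty\}$, since in those cases the right side would tend to $-\infty$ by (5).

For each $M$, the function $\max(k,-M)$ is continuous on $\mathbb R\times X$. Replacing $k$ by it and then letting $M\to\infty$ shows that $\limsup F_{\tau_n}(y_n)\le F_\sigma(y)$. Therefore
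$$
-\infty<\langle F_\sigma\rangle_L\le F_\sigma(y). \tag{8}
$$

*Step 3: shrink $L$.* Let $x\in\mathbb R\setminus\{0,y\}$ satisfy $F_\sigma(x)>-\infty$, so that $\sigma(\{x\})=0$. For $L=[x-\varepsilon,x+\varepsilon]$ and $\varepsilon\to0$,
$$
\langle F_\sigma\rangle_L=F_\sigma(x)+2\int\varphi\Big(\frac{\varepsilon}{|x-s|}\Big)d\sigma(s)+o(1),
\qquad \varphi(r)=\frac12\int_{-1}^1\log|1+rt|\,dt .
$$
The function $\varphi$ is continuous on $[0,\infty)$, vanishes at $0$, and tends to $+\infty$ at infinity. In particular it is bounded below. Fatou's lemma and (8) give $F_\sigma(x)\le F_\sigma(y)$. For all other real $x$ this inequality is trivial.

Since $y$ was arbitrary, $\operatorname{supp}\sigma$ is a compact subset of $\mathbb R\setminus\{0\}$. The function $2u_\sigma-V$ differs from $F_\sigma$ by a constant, so it attains a finite maximum over $\mathbb R$ at every point of $\operatorname{supp}\sigma$. By (A), $\sigma=\mu$, and (4) follows.

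All subsequential limits equal $\mu$, so $\sigma_n\to\mu$ weakly on $X$. As $\mu$ has no mass at $\pm\infty$, the convergence is also weak on $\mathbb R$. ∎

## 4. The maximum of two potentials

Let $\tilde\mu=\iota_*\mu$ and $\tilde S=\iota(S)$, and put
$$
v(x)=\int\log|1+sx|\,d\mu(s)=u_{\tilde\mu}(x)+u(0).
$$
Then $W=v-u$ and $\frac1{2\pi}\Delta v=\tilde\mu$. For $x\ne0$,
$$
v(x)=u(\iota x)+\log|x|,\qquad\text{and hence}\qquad W(\iota x)=-W(x). \tag{9}
$$
By (4) and (B), $u$ is continuous on $\mathbb C$. So is $v$, by (9) and because $v$ is harmonic near $0$. Thus $h=\max(u,v)$ is continuous and subharmonic. Let $\lambda=\frac1{2\pi}\Delta h$ be its Riesz measure.

**Lemma 3.** *Suppose that $Q_1\not\equiv0$. Near each point of $\Gamma$, with countably many exceptions, $W$ is harmonic and $\Gamma$ is an analytic arc. In particular, $\Gamma$ has zero area. The measure $\lambda$ is a probability measure without atoms, and*
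$$
\lambda=\nu+\mu|_{\{W<0\}}+\tilde\mu|_{\{W>0\}},\qquad z_*\lambda=\rho. \tag{10}
$$

*Proof.* We first show that $W$ has only countably many zeros on $S\cup\tilde S$.

On $S\cap\tilde S$, equations (4) and (9) give
$$
4W(x)=Q(\iota x)-Q(x)=-\Big(x+\frac1x\Big)Q_1(z(x)).
$$
This has finitely many zeros, because $Q_1\not\equiv0$.

On $S\setminus\tilde S$, equation (4) gives $2W=2v-V+\ell$. The right side is real analytic on $\mathbb R\setminus(\tilde S\cup\{0\})$, with derivative
$$
2\int\frac{d\tilde\mu(t)}{x-t}-\frac{Q'(x)}2-\frac1x .
$$
This expression is holomorphic on the connected set $\mathbb C\setminus(\tilde S\cup\{0\})$ and has residue $-1$ at $0$. So it vanishes identically on no interval, and $2v-V+\ell$ has only countably many zeros in $\mathbb R\setminus(\tilde S\cup\{0\})$. The case of $\tilde S\setminus S$ follows from (9).

Next, $W$ is harmonic on the connected, dense open set $\Omega=\mathbb C\setminus(S\cup\tilde S)$. Since $u$ is finite, $\mu$ has no atoms and $S$ is uncountable. Thus $W\ne0$ somewhere on $S$, whereas $W(i)=0$ by (9). By continuity, $W$ is not constant on $\Omega$. Its critical points in $\Omega$ are the zeros of the holomorphic function $\partial W$, so they are isolated.

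Let $Z$ be the countable set of points of $\Gamma$ that lie in $S\cup\tilde S$ or are critical points of $W$ in $\Omega$. Near each point of $\Gamma\setminus Z$, the set $\Gamma$ is an analytic arc, by the implicit function theorem.

We turn to $\lambda$. If $m(r)$ is the mean of $h$ over the circle $|x-x_0|=r$, Jensen's formula reads
$$
m(r_2)-m(r_1)=\int_{r_1}^{r_2}\lambda\big(\{|x-x_0|\le t\}\big)\,\frac{dt}t .
$$
Since $h$ is continuous, letting $r_1\to0$ shows that $\lambda$ has no atoms. Since $h=\log|x|+O(1)$ at infinity, letting $r_2\to\infty$ shows that $\lambda(\mathbb C)=1$. We now identify $\lambda$ piece by piece.

- On the open set $\{W<0\}$ we have $h=u$, so $\lambda=\mu$.
- On the open set $\{W>0\}$ we have $h=v$, so $\lambda=\tilde\mu$.
- Near a point of $\Gamma\setminus Z$ we have $h=u+\max(W,0)$, with $u$ and $W$ harmonic. The normal derivative of $h$ jumps by $|\nabla W|$ across the arc, so $\lambda=\nu$ there by Green's formula.
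- The countable set $Z$ has zero $\lambda$-measure and zero length.

This proves the first formula in (10). By (9), $\tilde\mu|_{\{W>0\}}=\iota_*(\mu|_{\{W<0\}})$. Since $z\circ\iota=z$ and $\lambda(\{0\})=0$, the second formula follows, and $\rho$ is a probability measure. ∎

## 5. Proof of the theorem

### The second row

Let $P$ be $P_{21}$ or $P_{22}$, and let
$$
R_n(x)=a^Nx^N(1+x^2)P(z(x))
$$
be the corresponding polynomial in (2). Its degree is at most $n+2$. Put
$$
c_n=\prod_{j=1}^n(1+|x_j|),\qquad h_n=\frac1n\log\frac{|R_n|}{c_n},\qquad \kappa=\int\log(1+|s|)\,d\mu(s).
$$

*Step 1: convergence almost everywhere.* For $x\notin\mathbb R$, the function $k(x,\cdot)$ is bounded and continuous on $\mathbb R$. Lemma 2 therefore gives
$$
\frac1n\log\frac{|q(x)|}{c_n}=\int k(x,s)\,d\sigma_n(s)\longrightarrow u(x)-\kappa .
$$
Applying this at $\iota x$ and using (9), we get $\frac1n\log(|q^*(x)|/c_n)\to v(x)-\kappa$.

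If also $x\notin\Gamma$, the two limits differ, so one of the two terms in (2) is exponentially larger than the other. Hence $h_n\to h-\kappa$ outside $\mathbb R\cup\Gamma$, which is a set of zero area. In particular, $R_n\not\equiv0$ for large $n$.

*Step 2: the zeros of $R_n$.* Let $\lambda_n=\frac1{2\pi}\Delta h_n$. This measure puts mass $1/n$ at each zero of $R_n$, counted with multiplicity, so $\lambda_n(\mathbb C)\le1+2/n$. Factoring $R_n$ gives a constant $\gamma_n$ with
$$
h_n(x)=\gamma_n+\int k(x,s)\,d\lambda_n(s).
$$
Let $D$ be a disc. The norms $\|k(\cdot,s)\|_{L^2(D)}$ are bounded uniformly in $s\in\mathbb C$, because $\log|x|$ is locally square integrable and $k(x,s)\to0$ uniformly on $D$ as $s\to\infty$. So $h_n-\gamma_n$ is bounded in $L^2(D)$.

The constants $\gamma_n$ are bounded too. Otherwise, by Step 1, $|h_n-\gamma_n|$ would tend to infinity almost everywhere along a subsequence, contradicting Fatou's lemma.

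Thus $h_n$ is bounded in $L^2(D)$ and converges almost everywhere. By Vitali's theorem, $h_n\to h-\kappa$ in $L^1(D)$. Taking Laplacians gives $\lambda_n\to\lambda$ as distributions. The measures are positive and $\limsup\lambda_n(\mathbb C)\le1=\lambda(\mathbb C)$, so the convergence is weak.

*Step 3: the zeros of $P$.* Let $\zeta_1,\dots,\zeta_d$ be the zeros of $P$, counted with multiplicity. Then $R_n$ is a constant multiple of
$$
x^{N-d}(1+x^2)\prod_{j=1}^d(x^2-a\zeta_jx-1),
$$
and $z$ maps both roots of the $j$-th factor of the product to $\zeta_j$.

Let $\chi$ be bounded and continuous on $\mathbb C$, and give $\chi\circ z$ the value $0$ at $x=0$. This function is bounded and is continuous except at $0$, where $\lambda$ has no mass. By Step 2 and (10),
$$
\frac1N\sum_{j=1}^d\chi(\zeta_j)=\int\chi\circ z\,d\lambda_n+O(1/N)\longrightarrow\int\chi\circ z\,d\lambda=\int\chi\,d\rho .
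$$
The choice $\chi=1$ gives $d/N\to1$, so we may replace $1/N$ by $1/d$. This proves the theorem for $P_{21}$ and $P_{22}$.

### The first row

Let $\mathbf J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. Since $\mathbf J\mathbf\Lambda\mathbf J^{-1}=-a\zeta\,\mathbf I-\mathbf\Lambda$, the matrices $\mathbf J\mathbf Q\mathbf J^{-1}$ and $\mathbf J\mathbf B\mathbf J^{-1}$ have the same form as $\mathbf Q$ and $\mathbf B$. Their eigenvalues on $(1,x)^T$ are $Q(\iota x)$ and $B(\iota x)$, so they satisfy the hypotheses of the theorem. Their monic orthogonal polynomial is $\mathbf J\mathbf P_N\mathbf J^{-1}$, whose second row is $(-P_{12},P_{11})$.

It remains to check that the new weight has the same $\rho$. The integrand in (1) equals
$$
\log\frac{|xy|^{1/2}}{|x-y|}+\frac{Q(x)+Q(y)}4,
$$
and its first term is invariant under $(x,y)\mapsto(\iota x,\iota y)$. So replacing $Q$ by $Q\circ\iota$ exchanges $\mu$ and $\tilde\mu$. By the definition of $W$, it also replaces $W$ by $-W$. The measure $\lambda$ in (10) is therefore unchanged, and so is $\rho=z_*\lambda$.

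The result for the second row now gives the theorem for $P_{11}$ and $P_{12}$. ∎

## 6. The hypothesis on $\mathbf Q$

Suppose that $\mathbf Q$ is scalar. Then $Q=Q\circ\iota$, and the symmetry just used gives $\mu=\tilde\mu$ and $W\equiv0$. The support of $\mu$ then meets both half-lines and omits $0$, so it is not an interval, as noted in [1, Remark 1.2]. Hence the one-cut assumption implies $Q_1\not\equiv0$, and our theorem contains [1, Theorem 1.7] in full.

The conclusion fails for every scalar $\mathbf Q$, because the formula for $\rho$ gives no mass when $W\equiv0$. So the hypothesis $Q_1\not\equiv0$ is necessary as well as sufficient.

The theorem covers weights excluded in [1]. For example, $Q_0=a^2\zeta^2+3$ and $Q_1=-a\zeta$ give $Q(x)=x^2+2x^{-2}$. Here $V$ is even, so $\mu$ is symmetric and its support is not an interval. For the Toda deformation $\mathbf Q=\zeta^2\mathbf I+t\mathbf\Lambda$ that motivates [1], one-cut regularity is proved there for sufficiently large $t$ [1, Theorem 1.12]. Our theorem applies to every real $t\ne0$.
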